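\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\T}{\mathbf T}
\newcommand{\A}{\mathbf A}
\newcommand{\HH}{\mathbf H}
\newcommand{\Oo}{\mathcal O}
\newcommand{\mA}{\mathcal A}
\newcommand{\mH}{\mathcal H}
\newcommand{\mL}{\mathcal L}
\newcommand{\mV}{\mathcal V}
\newcommand{\mI}{\mathcal I}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\Lint}{L^{\mathrm{int}}(\operatorname{Sym}^2f,k)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sel}{Sel}
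\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Theta lifts to $\SO(6)$ and the Bloch--Kato formula]{Theta lifts to $\SO(6)$ and the Bloch--Kato formula for a symmetric square, without ordinarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a newform $f$ of level $4$ and weight $k-1$, where $4\mid k$, and a prime $\ell>k$, ordinary or not. Let $\chi$ be the character of $K=\Q(i)$. We show that the Selmer group of $\ad^0\rho_f\otimes\chi(-1)$ over $\Q$ has exactly the order predicted by $L(\Sym^2f,k)$, provided that $\ad^0\ov\rho_f|_{G_K}$ is absolutely irreducible. Klosin had obtained a conditional lower bound, over $K$ and at ordinary primes. Both of our inequalities come from congruences between theta lifts and other forms on the compact group $\SO(6)$. The upper bound is deduced from the lower bound by Taylor--Wiles patching.
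\end{abstract}

\maketitle

\section{Introduction}

The Bloch--Kato conjecture \cite{BK} expresses a suitably normalized critical $L$-value through the order of a Selmer group. For the adjoint $L$-function of a modular form at $s=0,1$ it was established, away from finitely many primes, by Diamond, Flach and Guo \cite{DFG}. This article concerns a value at $s=2$.

Let $4\mid k$, let $\chi$ be the character of $K=\Q(i)$, and let $f\in S_{k-1}(4,\chi)$ be a newform. Then $L(\Sym^2f,k)=L(\ad^0f\otimes\chi,2)$. Fix a prime $\ell>k$ and a large finite extension $E$ of $\Q_\ell$, with integers $\Oo$ and uniformizer $\lambda$. Write $\Lint$ for the $L$-value normalized by the integral periods, as in \eqref{eq:Lint}, and put
\[
\Sel(f)=H^1_{\mathrm f}\bigl(\Q,\ \ad^0\rho_f\otimes\chi(-1)\otimes E/\Oo\bigr).
\]
We prove that
\begin{equation}\label{eq:lower}
\length_{\Oo}\Sel(f)\ \ge\ \ord_\lambda\Lint
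\end{equation}
whenever $\ov\rho_f|_{G_K}$ is absolutely irreducible, and that
\begin{equation}\label{eq:equal}
\length_{\Oo}\Sel(f)\ =\ \ord_\lambda\Lint
\end{equation}
whenever $\ad^0\ov\rho_f|_{G_K}$ is absolutely irreducible. There are no other hypotheses. Formula \eqref{eq:equal} is the $\lambda$-part of the conjecture for this $L$-value, stated in terms of integral periods.

The problem was taken up by Klosin \cite{Kl09}, who used the Maass lift to $\mathrm U(2,2)$. He proved the analogue of \eqref{eq:lower} for the Selmer group over $K$, of which $\Sel(f)$ is a direct summand. Besides the hypothesis of \eqref{eq:equal}, he assumed that $f$ is ordinary at $\ell$, that its second coefficient avoids two residue classes, that Galois representations for $\mathrm U(2,2)$ exist and are irreducible for the relevant non-lifts, and that some Hecke character makes two auxiliary $L$-values simultaneously prime to $\lambda$. He treated prime discriminants in \cite{Kl15}.

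Like Klosin, we follow Ribet \cite{Rib} and Urban \cite{Urb} in producing Selmer classes from congruences. We work, however, on the orthogonal group of the sum of six squares, whose adjoint group is a compact form of $\mathrm{PU}(2,2)$. There the lift is adjoint to the map sending a harmonic polynomial to its theta series. We show that this map is surjective over $\Oo$, and this takes the place of the auxiliary $L$-values. The sign theorem of Bella\"iche and Chenevier \cite{BC11} brings the resulting classes down to $\Q$.

For the opposite inequality we repeat the construction over the Hecke algebras of Taylor--Wiles level $Q$, using Fitting ideals in the manner of \cite{MW,DK}. We obtain an analytic element $\mL_Q$ which, up to harmless factors, divides the determinant $D_Q$ of a Selmer complex. Both acquire Euler factors when a prime is removed from $Q$. After patching they become power series, and we choose $Q$ so that the Euler factors account for the whole order of vanishing of $D_Q$. The quotient $D_Q/\mL_Q$ must then be a unit. The primes are chosen much as in the work of Mazur and Rubin \cite{MR}. That norm relations leave little freedom to a family of elements is also the theme of \cite{BBDS,SK}, in the setting of abelian extensions.

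We should say what is not done. Our proof of the integral surjectivity uses the lattice $\Z^6$ and the Hurwitz quaternions, so we stay with level $4$. We do not treat $\ell\le k$, and for residually dihedral $f$ we have only \eqref{eq:lower}.

Lower bounds for symmetric square Selmer groups have also been studied through Klingen Eisenstein series, by Urban \cite{Urb} and Dummigan \cite{Dum}. Euler systems give upper bounds at ordinary primes, subject to a non-quadratic twist or up to error factors \cite{LZ19,LZ23,KRV}. A further Euler system, due to Sangiovanni Vincentelli and Skinner, is announced in \cite{LZ23}. Twisted results for $a(\ell)=0$ are in \cite{BLV}. We know of no earlier proof of \eqref{eq:equal} at non-ordinary primes.

The paper is arranged as follows. Section \ref{s:not} fixes notation. Section \ref{s:theta} proves the integral surjectivity. Sections \ref{s:norm} and \ref{s:sel} introduce $\mL_Q$ and $D_Q$. Section \ref{s:cap} studies the forms on $\SO(6)$ which have the eigenvalues of a lift. The two main results are Theorem \ref{thm:lower}, proved in Section \ref{s:cong}, and Theorem \ref{thm:main}, proved in Section \ref{s:patch}.

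\section{Notation and Terminology}\label{s:not}

\subsection{Modular forms}

Put $w=k-1$ and $n=k-4$. There are no cusp forms for $k=4$, so $k\ge8$ and $\ell\ge11$. We fix $\ov\Q_\ell\cong\C$, put $\F=\Oo/\lambda$, and write $a\sim b$ when $a$ and $b$ differ by a unit. The cyclotomic character $\eps$ has Hodge--Tate weight $1$. A subscript $K$ denotes restriction to $G_K$, and $e(z)=e^{2\pi iz}$.

The space $S_w(4,\chi)$ has dimension $n/2$ and a basis of newforms. For a newform $f=\sum a(m)e(mz)$ let $f^\rho$ be its complex conjugate, and put $\gamma_f=a(2)^2/2^{w-1}$. This is a $\lambda$-adic unit of complex absolute value $1$. The $2$-adic valuation of $a(2)$ is an even integer \cite{BuK}, while $(w-1)/2$ is odd. Hence
\begin{equation}\label{eq:gamma}
\gamma_f\ne\pm1,\qquad f\ne f^\rho .
\end{equation}
Let $\theta=\sum_{m\in\Z}e(m^2z)$, and let $\Gamma$ be generated by $\Gamma_0(4)$ and the Fricke involution. Let $S^+\subset S_w(4,\chi)$ consist of the forms which transform under $\Gamma$ like $\theta^{2w}$. The Fricke operator sends $f$ to $\pm i\gamma_f^{-1}f^\rho$ \cite{AL}. So $S^+$ has dimension $n/4$ and is spanned by the forms
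\[
g_f=f+c_ff^\rho,\qquad c_f=\pm\gamma_f^{-1}.
\]

The Euler factor of $L(\Sym^2f,s)$ at $2$ is $(1-a(2)^22^{-s})^{-1}(1-\ov{a(2)}{}^22^{-s})^{-1}$. Let $\eta_f$ be the congruence number of $f$. It generates the ideal of those $x\in\Oo$ for which $x$ times the idempotent of $f$ lies in the integral Hecke algebra. We set
\begin{equation}\label{eq:Lint}
\Lint=\eta_f\,\frac{\Gamma(k)L(\Sym^2f,k)}{\pi^{k+2}\langle f,f\rangle}.
\end{equation}
By Hida's formula $\langle f,f\rangle\sim\eta_f\Omega_f^+\Omega_f^-$, this is the normalization of \cite{Kl09}.

Now fix $f$, put $\ov\rho=\ov\rho_f$, and assume that $\F$ contains the eigenvalues of all elements of its image. Our two hypotheses are:
\begin{itemize}
\item[(H1)] $\ov\rho_K$ is absolutely irreducible;
\item[(H2)] $\ad^0\ov\rho_K$ is absolutely irreducible.
\end{itemize}
The second implies the first. We assume (H1) throughout.

\subsection{Hecke algebras}

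A \emph{Taylor--Wiles set} is a finite set $Q$, possibly empty, of primes $q\equiv1\pmod\ell$ such that $\ov\rho(\Frob_q)$ has distinct eigenvalues. A \emph{refinement} is an ordering $(\ov\alpha_q,\ov\beta_q)$ of these eigenvalues for each $q$. We also write $Q$ for the product of its elements. Let $\Delta_q$ be the maximal $\ell$-quotient of $(\Z/q)^\times$, and $\Delta_Q=\prod\Delta_q$.

Take the cusp forms over $\Oo$ of weight $w$ and level $4Q$ on which $(\Z/Q)^\times$ acts through $\Delta_Q$. Localize at the maximal ideal defined by $\ov\rho$ in the algebra of the $T_p$, $p\nmid2\ell Q$. The result is a direct sum, over the refinements, of modules $S_Q$ on which $U_q$ has residual eigenvalue $\ov\alpha_q$. Let $\T_Q$ be the full Hecke algebra of $S_Q$. Its \emph{points} are the homomorphisms $g:\T_Q\to\ov\Q_\ell$. We use the following standard facts; see \cite{TW,DDT}, \cite[\S3]{DFG} and \cite[Theorem 2.1]{FJ}.
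\begin{itemize}
\item[(T1)] $\T_Q$ is local, reduced and Gorenstein. The first Fourier coefficient identifies $S_Q$ with $\Hom_\Oo(\T_Q,\Oo)$, so $S_Q$ is free of rank one over $\T_Q$.
\item[(T2)] $\T_Q$ is free over $\Oo[\Delta_Q]$. The trace map identifies the $\Delta_q$-coinvariants of $S_Q$ with $S_{Q\setminus q}$, and those of $\T_Q$ are $\T_{Q\setminus q}$.
\item[(T3)] Twisting the usual representation by a character with values in $\Delta_Q$ gives $\rho_Q:G_\Q\to\GL_2(\T_Q)$ of determinant $\chi\eps^{w-1}$. Its traces generate $\T_Q$. Its specializations $\rho_g$ are exactly the lifts of $\ov\rho$ with this determinant that come from newforms of weight $w$ unramified outside $2Q$.
\item[(T4)] At $v\in Q\cup\{2\}$ the representation $\rho_Q$ is a sum of two characters, so that
\[
\ad^0\rho_Q\otimes\chi|_{G_{\Q_v}}=\varphi_v\oplus\chi\oplus\varphi_v^{-1}.
\]
Inertia at $2$ acts on $\rho_Q$ by $1\oplus\chi$, and $\varphi_2$ is unramified. For $q\in Q$, the character $\varphi_q$ sends a generator $\sigma_q$ of tame inertia to a generator $\delta_q$ of $\Delta_q$.
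\end{itemize}
In (T3), the operator $T_\ell$ is not needed as a generator because no non-zero cusp form mod $\lambda$ of weight $w<\ell$ is a series in $e(\ell z)$. We fix Frobenius lifts and put $\gamma_v=\varphi_v(\Frob_v)$, labelled so that $\gamma_q$ reduces to $\chi(q)\ov\alpha_q/\ov\beta_q$.

\begin{lemma}\label{lem:twist}
Let $\nu$ be a crystalline character of $G_K$ with $\nu^4=1$. If $\ov\rho_K\otimes\nu$ is isomorphic to $\ov\rho_K$ or to $\ov\rho_K(1)$, then $\nu=1$. For every point $g$ of $\T_Q$, the representation $\ad^0\rho_{g,K}$ is irreducible, and $\ad^0\rho_g$ determines $g$.
\end{lemma}

\begin{proof}
As $\nu$ is unramified at $\ell$, determinants exclude $\ov\rho_K(1)$. As $\ov\rho_K$ is unramified outside $\ell$, the character $\nu$ is then unramified everywhere, hence trivial. In particular $\rho_{g,K}$ has no self-twist, so its adjoint is irreducible. Two points with the same adjoint differ by a crystalline quadratic character. It is trivial on $G_K$ by the first part, and it is not $\chi$ by (H1).
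\end{proof}

\subsection{The orthogonal group}

Let $V=\Q^6$ with the form $|x|^2=\sum x_i^2$, let $L=\Z^6$, and let $G=\SO(V)$. The genus of $L$ has one class, so $G(\A_{\mathrm f})=G(\Q)G(\widehat\Z)$. The orders of $G(\Z)$ and of the profinite group $G(\Z_2)$ involve only the primes $2,3,5$.

Let $\mH$ be the module of harmonic polynomials of degree $n$ over $\Oo$, with the pairing $(P,P')=P(\partial)P'$. On polynomials of degree $n-2$, multiplication by $|x|^2$ followed by the Laplacian has the unit eigenvalues $4j(n-j+2)$, $1\le j\le n/2$. Hence harmonic projection is integral and the pairing is perfect.

Let $\mA$ be the module of functions $F:G(\Q)\backslash G(\A_{\mathrm f})\to\mH$ which are smooth away from $\ell$ and satisfy $F(hu)=u^{-1}F(h)$ for $u\in G(\Z_\ell)$. Over $\C$ these are automorphic forms, said to be of weight $\mH$. For an open subgroup $U$ of $G(\widehat\Z)$ containing $G(\Z_\ell)$, the forms of level $U$ make up a module $\mA(U)$ with the perfect pairing
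\[
(F,F')=\sum_{h\in G(\widehat\Z)/U}(F(h),F'(h)).
\]
We always take representatives with $h_\ell=1$. Let $N_p$ be the Hecke operator summing over the $p$-neighbours of a lattice.

For a point $g$ of $\T_Q$, let $\mV_g$ be the space of forms of weight $\mH$ whose Satake parameters at almost all primes are those of
\begin{equation}\label{eq:param}
(\ad^0\rho_g\otimes\chi)\oplus\eps^{-1}\oplus1\oplus\eps .
\end{equation}
We call its elements \emph{CAP forms}.

\section{Theta series}\label{s:theta}

For $P\in\mH$ the series $\theta_P=\sum_{x\in L}P(x)e(|x|^2z)$ lies in $S^+$. This section is devoted to the following integral solution of the basis problem.

\begin{thm}\label{thm:basis}
Every form in $S^+$ with coefficients in $\Oo$ is $\theta_P$ for some $P\in\mH$.
\end{thm}

\subsection{Four variables}

Let $\fO$ be the Hurwitz order, with norm $N$. Both $(\fO/2\fO)^\times$ and $\fO^\times/\{\pm1\}$ are the alternating group $A_4$. Let $\tau$ be its three-dimensional irreducible representation. The link between theta series and multiplicity one used below is familiar from \cite{Em,Hi}.

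\begin{lemma}\label{lem:four}
Let $\psi$ run over the matrix coefficients of $\tau$, and $P$ over the harmonic polynomials of degree $n-2$ on $\fO\otimes\Oo$. The series
\[
\sum_{y\in\fO,\ Ny\text{ odd}}\psi(y)P(y)e(Ny\cdot z)
\]
span, modulo $\lambda$, a space of dimension at least $n/4$.
\end{lemma}

\begin{proof}
Identify $\fO\otimes\Oo$ with $M_2(\Oo)$ and put $M=(\tau\otimes\Sym^{n-2})^{\fO^\times}$. By characters, its rank is $(3(n-1)+3)/12=n/4$. Since $\fO$ has class number one, $M$ is the module of quaternionic forms of weight $n$ and type $\tau$. For odd $m$ its Hecke operators are
\[
T_m=\frac1{24}\sum_{Ny=m}\tau(y)\otimes\Sym^{n-2}(y).
\]
The matrix coefficients of $\Sym^{n-2}$ are harmonic, so those of $\sum T_me(mz)$ lie in the span of our series. It therefore suffices to show that $M$ is free of rank one over the algebra generated by the $T_m$ with $(m,2\ell)=1$.

By Jacquet--Langlands, the eigenforms in $M$ correspond to newforms of weight $n$ and level $8$, each occurring once. Their Galois representations have Swan conductor $1$ at $2$ and are absolutely irreducible on wild inertia. That group is pro-$2$, so each reduction $\ov r$ has the same property. Thus $\ov r|_{G_{\Q(\mu_\ell)}}$ is absolutely irreducible, and $H^i(\Q_2,\ad^0\ov r)=0$ for all $i$.

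We are therefore in the minimal case of the Taylor--Wiles method, for deformations of $\ov r$ with fixed determinant that are Fontaine--Laffaille at $\ell$ and unrestricted at $2$. For a fixed $d$ and every $j$, there is a set of $d$ Taylor--Wiles primes $\equiv1\pmod{\ell^j}$ whose deformation ring has $d$ generators. As $\ell\nmid\#\fO^\times$, the corresponding localized module of quaternionic forms is free over the group ring of the diamond operators, with coinvariants $M_{\ov r}$. By \cite[Theorem 2.1]{Di}, $M_{\ov r}$ is free over the minimal deformation ring. That ring is then the Hecke algebra, and the rank is one by multiplicity one.
\end{proof}

\subsection{Six variables}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
Let $D_4\subset\Z^4$ be the even sublattice. Let $\Lambda_+$ and $\Lambda_-$ be its unions with the vectors of $(\Z+\frac12)^4$ having even, respectively odd, coordinate sum. Each is the image of $\Z^4$ under an orthogonal matrix with entries $\pm\frac12$. So the theta series of $\Lambda_\pm\oplus\Z^2$ with coefficients $P\in\mH$ lie in the image of $\mH$. Their difference is
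\[
\sum_{x\in(\Z+\frac12)^4\times\Z^2}(-1)^{x_1+x_2+x_3+x_4}P(x)e(|x|^2z).
\]
Take $P=x_1x_2P_0(x_3,\dots,x_6)$, with $P_0$ harmonic of degree $n-2$. The sum factors. By Jacobi's identity, the factor in $x_1,x_2$ is $-\eta(2z)^6$, which is non-zero modulo $\lambda$.

In the other factor put $y=(1+i)(x_3+x_4i+x_5j+x_6ij)$. Then $y$ runs over $(1+2\fO)\cup(i+2\fO)$. The sign $(-1)^{x_3+x_4}$ is $\chi(Ny)$ on the first coset and $-\chi(Ny)$ on the second. So this factor is
\[
\sum_{y\in\fO}\chi(Ny)\psi_0(y)P_1(y)e(Ny\cdot z/2),
\]
where $P_1$ is an arbitrary integral harmonic polynomial of degree $n-2$, and $\psi_0$ is the function $1_{\{1\}}-1_{\{i\}}$ on $A_4$. Replacing $P_1(y)$ by $P_1(uyu')$ with $u,u'\in\fO^\times$ replaces $\psi_0$ by an arbitrary translate. The function $\psi_0$ is orthogonal to the three linear characters and is non-zero modulo $\lambda$. Its translates therefore span all matrix coefficients of $\tau$ over $\Oo$.

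Twisting by $\chi$ does not affect linear independence of series supported on odd indices. By Lemma \ref{lem:four}, the reductions of the $\theta_P$ span a space of dimension at least $n/4=\dim S^+$. Nakayama's lemma finishes the proof.
\end{proof}

\begin{cor}\label{cor:basis}
The map $P\mapsto\theta_P$, followed by projection, sends $\mH^{G(\Z)}$ onto $S_\emptyset$.
\end{cor}

\begin{proof}
We may average $P$ over $G(\Z)$. The Fricke operator preserves integrality. It moves $S_\emptyset$ into the component of $\ov\rho\otimes\chi$, which is a different component by (H1). So every element of $S_\emptyset$ is the projection of an integral element of $S^+$.
\end{proof}

\section{The norm of a theta lift}\label{s:norm}

In this section we define $\mL_Q\in\T_Q$, compute it for $Q=\emptyset$, and find how it changes when a prime is removed from $Q$.

\subsection{The element $\mL_Q$}

For $q\in Q$ choose isotropic vectors $v_q,v_q'\in L_q$ with $v_q\cdot v_q'=1$. Let $t_q(a)$ multiply them by $a$ and $a^{-1}$ and fix their orthogonal complement. Let $\iota_q\in G(\Q_q)$ be an involution which exchanges $v_q$ with $qv_q'$ and acts on the complement by an integral reflection. Then $L_q'=\iota_qL_q$ is a neighbour of $L_q$.

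Let $U(Q)\subset G(\widehat\Z)$ consist of the elements which, for each $q\in Q$, multiply $v_q$ modulo $q$ by a scalar with trivial image in $\Delta_q$. Let $\Phi$ be the characteristic function of those $x\in\widehat L$ for which each $v_q\cdot x$ is a unit with trivial image in $\Delta_q$. For $U\subset U(Q)$ and $F\in\mA(U)$, form the cusp form
\begin{equation}\label{eq:Theta}
\sum_{h\in G(\widehat\Z)/U}\ \sum_{x\in V}\Phi(h^{-1}x)\,F(h)(x)\,e(|x|^2z),
\end{equation}
and let $\Theta(F)$ be its projection to $S_Q$.

By the commutation relation of Eichler and Rallis \cite{Ral}, the component of $\Theta(F)$ at a point $g$ depends only on the component of $F$ in $\mV_g$. For $p\nmid2\ell Q$ one has
\begin{equation}\label{eq:eichler}
\Theta\circ N_p=\bigl(p^2\chi(p)\tr\ad^0\rho_Q(\Frob_p)+p^3+p^2+p\bigr)\Theta .
\end{equation}
Also $\Theta\circ\langle\delta_q\rangle=\delta_q\Theta$, where $\langle\delta_q\rangle$ is translation by a suitable $t_q(a)$ of $\ell$-power order.

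The involution $\iota=\prod\iota_q$ normalizes $U(Q)$. The pairing $[F,F']=(F,\iota F')$ on $\mA(U(Q))$ is perfect and symmetric, and all $N_p$ and $\langle\delta_q\rangle$ are self-adjoint for it. By (T1), the map $\Theta$ has an adjoint
\[
\Theta^*:\T_Q\to\mA(U(Q)),
\]
the theta lift. By Lemma \ref{lem:twist}, the elements in \eqref{eq:eichler} generate $\T_Q\otimes E$. So $\Theta\Theta^*:\T_Q\to S_Q$ is $\T_Q$-linear. We define $\mL_Q\in\T_Q$, up to a unit, by
\[
\Theta\Theta^*(\T_Q)=\mL_QS_Q .
\]

\subsection{The value at level $4$}

The computation below uses Zagier's kernel \cite{Zag}.

\begin{prop}\label{prop:value}
We have $\mL_\emptyset(f)\sim\Lint$.
\end{prop}

\begin{proof}
Let $t\in\T_\emptyset$ be $\eta_f$ times the idempotent of $f$, and put $F=\Theta^*(t)\in\mH^{G(\Z)}$. Then $F\in\mV_f$, and
\[
(F,P)=\eta_f\frac{\langle\theta_P,g_f\rangle}{\langle g_f,g_f\rangle}\qquad(P\in\mH).
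\]
The only newforms in $S_w(4,\chi)$ with the same adjoint as $f$ are $f$ and $f^\rho$. Hence $\theta_F=\kappa g_f$ for some $\kappa$. Since $tS_\emptyset=\Oo f$, we have $\kappa\sim\mL_\emptyset(f)$.

Let $x_0=(1,0,\dots,0)$, and let $Z$ be the harmonic projection of $x_1^n$. It is a Gegenbauer polynomial, and $Z(x_0)=(n+2)(n+3)/(6\cdot2^n)$ is a unit. Comparing first Fourier coefficients gives
\begin{equation}\label{eq:first}
\kappa(1+c_f)=12F(x_0)=12(F,Z)/n!.
\end{equation}
Harmonicity of $Z$ says that $\theta_Z$ is the Rankin--Cohen bracket of order $n/2$ of $\theta$ and $\theta^5$, suitably normalized. By Hardy's theorem, $\theta^5$ is the Eisenstein series of $\Gamma$ at $\infty$. So $\theta_Z$ is the sum over $\Gamma_\infty\backslash\Gamma$ of the translates of $Z(x_0)\sum_mm^ne(m^2z)$. Write $g_f=\sum b(m)e(mz)$ and unfold. The unfolded integral converges absolutely, by Cauchy--Schwarz in $\operatorname{Re}z$, and we get
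\[
\langle g_f,\theta_Z\rangle\sim\frac{\Gamma(w-1)}{(4\pi)^{w-1}}\sum_{m\ge1}b(m^2)m^{-k}.
\]
For odd $m$ the number $a(m^2)$ is real, and $\sum_{m\text{ odd}}a(m^2)m^{-k}$ is $96\pi^{-4}$ times the Euler product of $L(\Sym^2f,k)$ over odd primes. The powers of $2$ contribute
\[
\frac1{1-\gamma_f/4}+\frac{c_f}{1-\gamma_f^{-1}/4}
=\frac{(1+c_f)(1\mp\frac14)}{(1-\gamma_f/4)(1-\gamma_f^{-1}/4)} .
\]
Thus $\langle\theta_Z,g_f\rangle\sim(1+c_f^{-1})\pi^{-k-2}L(\Sym^2f,k)$. Insert this in \eqref{eq:first}. We have $\langle g_f,g_f\rangle=2\langle f,f\rangle$, and $1+c_f\neq0$ by \eqref{eq:gamma}. The result follows.
\end{proof}

\subsection{Removing a prime}

\begin{prop}\label{prop:norm}
Let $q\in Q$, and put $Q'=Q\setminus q$ and $\gamma=\gamma_q$. In $\T_{Q'}$ we have
\[
(1+\chi(q)\gamma)\,\mL_Q\sim(1+\chi(q)\gamma)(\gamma-q)(\gamma-q^{-2})\,\mL_{Q'} .
\]
\end{prop}

\begin{proof}
Let $\mA_0$ be the $\Delta_q$-invariants in $\mA(U(Q))$. At $q$, its elements are functions of an ordered pair $(\Lambda,\Lambda')$ of neighbouring lattices. Define $a,b:\mA(U(Q'))\to\mA_0$ by $aF(\Lambda,\Lambda')=F(\Lambda)$ and $bF(\Lambda,\Lambda')=F(\Lambda')$. Then $b=\iota_qa$. Their transposes for $(\ ,\ )$ satisfy $a^tb=b^ta=N_q$ and $a^ta=b^tb=d$, where $d$ is the number of neighbours. Write $\Theta'$ for the map $\Theta$ of level $Q'$, and put $B=q+1+q^{-1}+\chi(q)$. Then
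\begin{equation}\label{eq:Nd}
\Theta'N_q=q^2(\gamma+\gamma^{-1}+B)\Theta',\qquad d=q^2(q^2+q^{-2}+B).
\end{equation}

Let $\Theta_0$ be the theta map on $\mA_0$ with Schwartz function $\Phi_0=1_{L_q}-1_{L_q\cap L_q'}$ at $q$. We localize it as for $Q'$, without choosing a refinement at $q$. Its values have level $\Gamma_0(q)$ at $q$. The quotient $(L_q+L_q')/(L_q\cap L_q')$ is a hyperbolic plane over $\F_q$. In its Weil representation, the trace of $1_{L_q\cap L_q'}$ from $\Gamma_0(q)$ to $\SL_2(\Z_q)$ is $1_{L_q}+1_{L_q'}$. So the trace of $\Phi_0$ is $q1_{L_q}-1_{L_q'}$, and
\[
\Psi:=\Tr\circ\,\Theta_0=\Theta'(qa^t-b^t),\qquad\Psi^*=(qb-a)\Theta'^*.
\]
Decompose $\Psi=\Psi_\alpha+\Psi_\beta$ according to the two eigenvalues $\alpha,\beta\in\T_{Q'}$ of $U_q$. By (T2), the map $\Psi_\alpha\Psi_\alpha^*$ is the reduction of $\Theta\Theta^*$ modulo $\delta_q-1$.

The vectors $x$ with $\Phi_0(qx)=1$ and $|x|^2\in\Z_q$ form the disjoint union of the sets $L''\setminus L_q$. Here $L''$ runs over the $q^4$ neighbours of $L_q$ whose isotropic line mod $q$ is not orthogonal to $v_q$. Put $\mathsf U=q^{-n}\langle q\rangle^{-1}U_q^2$, with $\langle q\rangle\in\Delta_{Q'}$. It follows that $\mathsf U\Theta_0=\Theta_0\mathsf U'$, where $\mathsf U'$ is the double coset operator of $t_q(q)^{\pm1}$ on $\mA_0$. This operator satisfies $\mathsf U'a=q^4b$ and is self-adjoint for $[\ ,\ ]$. The eigenvalues of $\mathsf U$ on the two components are $q^2\gamma$ and $q^2\gamma^{-1}$. Self-adjointness gives $(\gamma-\gamma^{-1})\Psi_\alpha\Psi_\beta^*=0$.

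Put $\Xi=\Psi(\mathsf U'-q^2\gamma^{-1})=q^2(\gamma-\gamma^{-1})\Psi_\alpha$. Then $\Xi b=q^{-2}\gamma\,\Xi a$, and therefore
\[
q^2(\gamma-\gamma^{-1})\Psi_\alpha\Psi_\alpha^*=\Xi\Psi^*=(\gamma/q-1)\,\Xi a\,\Theta'^*.
\]
Using \eqref{eq:Nd} and $\chi(q)\gamma=\alpha/\beta$, we compute
\begin{align*}
\Xi a&=\Theta'(qa^t-b^t)(q^4b-q^2\gamma^{-1}a)\\
&=q^7\gamma\,(1+\beta/\alpha)\bigl(1-\beta/(q\alpha)\bigr)(1-\gamma^{-1}q^{-2})\,\Theta'.
\end{align*}
Finally, $\gamma-\gamma^{-1}=\gamma(1-\beta/\alpha)(1+\beta/\alpha)$, and both $1-\beta/\alpha$ and $1-\beta/(q\alpha)$ are units.
\end{proof}

\section{Selmer groups}\label{s:sel}

We now define the algebraic counterpart of $\mL_Q$. Put $W_Q=\ad^0\rho_Q\otimes\chi(-1)$. Let $\ov W$ be its residual representation and $\ov W^*$ the Tate dual of $\ov W$. By (H1) and a comparison of determinants, neither has $G_\Q$-invariants.

\subsection{The condition at $\ell$}

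\begin{lemma}\label{lem:FL}
Let $M=\Hom_{\T_Q}(\rho_Q(1),\rho_Q)$, and let $N$ be a $\T_Q$-module of finite length. Over any finite unramified extension of $\Q_\ell$, we have $H^0(M\otimes N)=0$, and $H^1_{\mathrm f}(M)$ is free over $\T_Q$. The map $H^1_{\mathrm f}(M)\otimes N\to H^1(M\otimes N)$ is injective. Its image consists of the extensions of $\rho_Q(1)$ by $\rho_Q\otimes N$ that are subquotients of crystalline lattices with weights in $[0,w]$.
\end{lemma}

\begin{proof}
Since $w\le\ell-2$, we may compute in the category of Fontaine and Laffaille \cite{FL}. There the homomorphisms and the extensions are the kernel and the cokernel of
\[
(1-\phi^0)\otimes1:\ \mathrm{Fil}^0\mathcal D\otimes N\to\mathcal D\otimes N,
\]
for free $\T_Q$-modules $\mathrm{Fil}^0\mathcal D\subset\mathcal D$ (cf.\ \cite[\S2.4.1]{CHT}). For $N=\F$ the kernel is zero, because the sets of weights $\{1,w\}$ and $\{0,w-1\}$ are disjoint. So $1-\phi^0$ is a split injection. Its cokernel is $H^1_{\mathrm f}(M)$, and all the assertions follow.
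\end{proof}

We denote the image by $H^1_{\mathrm f}(M\otimes N)$. Passing to direct summands, we get such local conditions for $W_Q$ and $\T_Q(-1)$ over $\Q_\ell$. They have ranks $1$ and $0$, and can be checked after restriction to $K\otimes\Q_\ell$.

\subsection{The element $D_Q$}

Form the Selmer complex \cite{Nek} of $W_Q$, with ramification allowed at $2\ell Q$ and the following local conditions. At $\ell$ take $H^1_{\mathrm f}$, placed in degree one. At $2$ take the unramified condition. At $q\in Q$ impose nothing on the summands $\varphi_q^{\pm1}(-1)$, and the unramified condition on $\chi(-1)$.

This complex is perfect, and its formation commutes with $\otimes N$. Its residual cohomology lies in degrees $1$ and $2$, since $\ov W$ and $\ov W^*$ have no invariants. Its Euler characteristic is zero, since complex conjugation fixes a line in $\ov W$ and the condition at $\ell$ has rank one. So it is represented by a square matrix over $\T_Q$. Let $D_Q$ be the determinant of this matrix and $X_Q$ the cokernel of its transpose. The Selmer group of $W_Q\otimes N$ is
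\[
\Sel_Q(N)=\Hom_{\T_Q}(X_Q,N).
\]
For $Q=\emptyset$ and $N=E/\Oo$, with $\T_\emptyset$ acting through $f$, the conditions are those of Bloch and Kato. At $2$ this is because the inertia invariants are divisible. Hence
\begin{equation}\label{eq:Df}
\length_\Oo\Sel(f)=\ord_\lambda D_\emptyset(f).
\end{equation}
Put
\[
\mathcal E_Q=(1-\gamma_2/4)(1-\gamma_2^{-1}/4)\prod_{q\in Q}(1-q^{-2})(1-\chi(q)q^{-2}).
\]
This is not a zero divisor in $\T_Q$, because $|\gamma_2(g)|=1$ at every point $g$.

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item[(a)] In $\T_{Q\setminus q}$ we have $D_Q\sim(\gamma_q-q^2)(\gamma_q-q^{-2})D_{Q\setminus q}$.
\item[(b)] $D_Q$ lies in the product of the ideals $(\delta_q-1,\gamma_q-q^2)$ and $(\delta_q-1,\gamma_q-q^{-2})$.
\item[(c)] The Selmer group of $(W_Q\oplus\T_Q(-1))\otimes N$, with the condition $H^1_{\mathrm f}$ at $\ell$ and no condition at $2Q$, is $\Hom(X_Q',N)$ for a module $X_Q'$ with Fitting ideal $(\mathcal E_QD_Q)$.
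\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that inertia at $p\ne\ell$ acts on a free module $M$ through a finite group of order prime to $\ell$. Dropping the unramified condition on $M$ at $p$ multiplies the determinant by $\det(1-\Frob_p\mid M^{I_p}(-1))$. This gives (a).

It also gives (c), once we know that the complex of $\T_Q(-1)$ with unramified conditions is acyclic. That complex again has Euler characteristic zero and lies in degrees $1$ and $2$. Its residual $H^1$ embeds in the dual of the $\ov\eps^{-1}$-part of the class group of $\Q(\mu_\ell)$. This part vanishes by Herbrand's theorem, as $B_2=1/6$.

For (b), Poitou--Tate duality and $H^0(\Q,\ov W^*)=0$ show that $H^2$ of the Selmer complex surjects onto
\[
\bigoplus_\pm H^2(\Q_q,\varphi_q^{\pm1}(-1))=\bigoplus_\pm\T_Q/(\delta_q-1,\gamma_q-q^{\pm2}).
\]
Now take Fitting ideals.
\end{proof}

\section{CAP forms and Galois representations}\label{s:cap}

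We shall use no information about the Galois representations of forms on $G$ at the primes dividing $2Q$. By Lemma \ref{lem:D}(c) this costs the factor $\mathcal E_Q$. In this section we raise the level so that the norm of the lift gains the same factor, while the lift keeps multiplicity one.

\subsection{Raising the level}

The group $G$ is quasi-split over $\Q_2$, of rank two, and its building has type $\widetilde C_2$ \cite{Tits}. The group $G(\Z_2)$ stabilizes the even sublattice of $L_2$, which is a maximal lattice, and is the stabilizer of a special vertex. Let $I$ be the fixer of a chamber at this vertex. Let $I'=I\cup Is_0I$ be the fixer of the opposite edge. Then $[I':I]=3$, and $s_0$ acts on the split torus by inverting one of its two coordinates. Let $\mathbf e$ be $1$ minus the idempotent of $I'$. It acts on $\mA$.

For $q\in Q$ choose a Borel subgroup of $G(\F_q)$ which fixes the line of $v_q$ and contains $t_q(\F_q^\times)$. Its elements of order prime to $\ell$ form a subgroup. Let $U'\subset U(Q)$ have the preimage of this subgroup as its component at $q$, the component $I$ at $2$, and $G(\Z_p)$ elsewhere. Then
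\begin{equation}\label{eq:index}
[U(Q):U']\sim\prod_{q\in Q}(1-q^{-2})(1-\chi(q)q^{-2}).
\end{equation}
Indeed, the $\ell$-part of the index at $q$ is $(\#\Delta_q)^2$ if $q$ splits in $K$, and $\#\Delta_q$ otherwise. Put
\[
\mathcal M=\mathbf e\mA(U'),\qquad j=\mathbf e\Theta^*:\T_Q\to\mathcal M .
\]

\begin{prop}\label{prop:prim}
For some refinement of $Q$, the map $\Theta:\mathcal M\to S_Q$ is surjective, and $j$ is injective with saturated image.
\end{prop}

\begin{proof}
First we show that no non-zero $F\in\mA/\lambda\mA$ is fixed by an open unbounded subgroup of $G(\Q_p)$, for $p\ne\ell$. Such a subgroup contains the image of $\Spin(V)(\Q_p)$ \cite{Pra}. By strong approximation, the values of $F$ would be fixed by $\Spin(L)(\F_\ell)$. But $n+3\le\ell$, so the highest weight of $\mH/\lambda\mH$ lies in the closure of the lowest alcove, and this representation is irreducible \cite[II.5.6]{Jan}. By Steinberg's restriction theorem it stays irreducible on the finite group. So $F=0$.

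Let $U''$ be $U(Q)$ with its component at $2$ replaced by $I$. By Corollary \ref{cor:basis}, the composite of $\Theta$ with the quotient $S_\emptyset\to\F$ is the pairing with a non-zero $\ov F\in\mA/\lambda\mA$ of full level. On $\mA(U'')$, consider the series \eqref{eq:Theta}, followed by the trace to level $4$ and this quotient. By the trace computation in the proof of Proposition \ref{prop:norm}, the resulting functional is the pairing with $\prod_{q\in Q}(q-\iota_q)\ov F$.

Each $q$ is $1$ in $\F$. Moreover $G(\Z_q)$ and $\iota_q$ generate an unbounded group, as do $G(\Z_2)$ and $I'$. Applying the first paragraph one prime at a time gives $\mathbf e\prod(q-\iota_q)\ov F\ne0$. So our functional is non-zero on $\mathbf e\mA(U'')$. It is a sum of terms indexed by the refinements, and we choose a refinement whose term is non-zero. By (T1), (T2) and Nakayama's lemma, $\Theta$ maps $\mathbf e\mA(U'')$ onto $S_Q$. Its adjoint $j$ is then a saturated injection.

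Both properties pass to level $U'$. Indeed, the inclusion $\mA(U'')\subset\mA(U')$ is saturated, so the trace map, which is its adjoint, is surjective.
\end{proof}

From now on we use such a refinement.

\subsection{Multiplicity one}

For a unitary character $\varphi$ of $\Q_p^\times$, let $\mI(\varphi)$ be the representation of $G(\Q_p)$ unitarily induced from the stabilizer of an isotropic line, with the character $\varphi\otimes1$ of its Levi factor $\GL_1\times\SO(4)$. Let $g$ be a point of $\T_Q$. At each $p$, its automorphic representation restricts on $\SL_2(\Q_p)$ to a unitary principal series. We write the inducing character as $\chi\varphi_{g,p}$. For $p\mid2Q$, the character $\varphi_{g,p}$ corresponds to the specialization of $\varphi_p^{\pm1}$.

We use the following case of a theorem of Ginzburg, Jiang and Soudry \cite[Theorem 1.1]{GJS}. Suppose that the partial standard $L$-function of a cuspidal representation of $\mathrm O(V)(\A)$ is holomorphic for $\operatorname{Re}s>2$ and has a pole at $s=2$. Then some twist of it by a sign character has a non-zero theta lift to $\SL_2$.

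\begin{lemma}\label{lem:cap}
The space $\mV_g$ is a quotient of a direct sum of representations $\bigotimes_p\Theta(\pi_p)$, for distinct collections $(\pi_p)$. Here $\pi_p$ runs over the constituents of the above principal series, and $\bigoplus_{\pi_p}\Theta(\pi_p)=\mI(\varphi_{g,p})$.

Let $\sigma$ be an automorphic representation of weight $\mH$ whose Satake parameters agree with \eqref{eq:param} after base change to $K$. Then $\sigma$ or $\sigma\otimes\chi$ lies in $\mV_g$, where we twist through the spinor norm.
\end{lemma}

\begin{proof}
The product $L^S(s,\sigma)L^S(s,\sigma\otimes\chi)$ equals
\[
\zeta^S_K(s-1)\zeta^S_K(s)\zeta^S_K(s+1)L^S(s,\ad^0\rho_{g,K}).
\]
Both factors converge for $\operatorname{Re}s>2$, and one has a pole at $2$. After twisting, assume it is $L^S(s,\sigma)$. No twist is needed if $\sigma\subset\mV_g$.

Let $\sigma'$ be the conjugate of $\sigma$ under a rational reflection. The automorphic forms on $\mathrm O(V)$, all of whose translates restrict into $\sigma+\sigma'$, make up a non-zero representation stable under sign twists. It is cuspidal, as $V$ is anisotropic. The theorem just quoted shows that the theta lift of $\sigma$ is non-zero. This lift is cuspidal, because $n>0$. The same applies to every representation nearly equivalent to $\sigma$. By adjointness, $\sigma$ lies in the span of the lifts of cuspidal representations $\pi$ of $\SL_2(\A)$.

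By \cite{Ral}, the adjoint of any $\pi$ that contributes agrees over $K$ with that of $g$. By Lemma \ref{lem:twist} and triviality of the determinant, they agree over $\Q$. So $\sigma\subset\mV_g$. By \cite{Ram}, $\pi$ lies in the packet of $g$ and has multiplicity one. Its component at infinity is determined by $\mH$.

The lift of $\pi$ is a quotient of $\bigotimes\Theta(\pi_p)$, where $\Theta(\pi_p)$ is the space of $\SL_2(\Q_p)$-coinvariants of $\mathcal S(V_p)\otimes\pi_p^\vee$. The Jacquet module of $\mathcal S(V_p)$ is the space of Schwartz functions on the null cone. The origin contributes a non-unitary exponent. So Frobenius reciprocity identifies the coinvariants for the whole principal series with $\mI(\varphi_{g,p})$.
\end{proof}

\begin{cor}\label{cor:mult}
\begin{enumerate}
\item[(a)] The twist $\mV_g\otimes\chi$ has no $I$-fixed vector.
\item[(b)] On $\mV_g\cap\mathcal M_\C$, the eigenvalues of $\langle\delta_q\rangle$ are among $1$ and $\delta_q(g)^{\pm1}$. If $\delta_q(g)\ne1$ for all $q\in Q$, the joint eigenspace for the eigenvalues $\delta_q(g)$ is a line. It is spanned by the image $F_g$ under $j$ of the idempotent of $g$.
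\item[(c)] $\Theta j(\T_Q)\subset\mathcal E_Q\mL_QS_Q$, where $\Theta$ is taken at level $U'$.
\end{enumerate}
\end{cor}

\begin{proof}
The twist of $\mI(\varphi_{g,2})$ by $\chi$ lies in a ramified principal series. This gives (a).

By the Bruhat decomposition, $I$ has four orbits on isotropic lines, represented by the four coordinate lines. The element $s_0$ exchanges two of these lines and fixes the others, so $I'$ has three orbits. Hence $\mathbf e\mI(\varphi_{g,2})^I$ is a line. Likewise the $U'$-fixed vectors of $\mI(\varphi_{g,q})$ have a basis indexed by the coordinate isotropic lines. On the two vectors belonging to $v_q$ and $v_q'$, the operator $\langle\delta_q\rangle$ acts by $\delta_q(g)^{\pm1}$. On the others it acts trivially. As $\delta_q$ has odd order, Lemma \ref{lem:cap} bounds the dimension in (b) by one. The form $F_g$ lies in this eigenspace and is non-zero by Proposition \ref{prop:prim}.

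For (c), let $F\in\mV_g$ be fixed by $G(\Z_2)$. The average of $\mathbf eF$ over $G(\Z_2)$ is $P(\gamma_2(g))F$. Here $1-P(\gamma)$ is the mean over $I'$ of the spherical function of the unramified representation $\mI(\varphi)$ with $\varphi(2)=\gamma$. By the integral formula for spherical functions, $P$ is a Laurent polynomial over $\Z_{(\ell)}$, and $P(\gamma)=P(\gamma^{-1})$. For $\gamma=4^{\pm1}$ the spherical constituent is the trivial representation, so $P(4^{\pm1})=0$. As $\ell\nmid15$, the polynomial $P$ is divisible by $(1-\gamma/4)(1-\gamma^{-1}/4)$. Finally $\Theta j=[U(Q):U']P(\gamma_2)\,\Theta\Theta^*$, and we apply \eqref{eq:index}.
\end{proof}

\subsection{Galois representations}

Let $\widetilde G=\mathrm{GSO}(V)$. Its similitude factors are the norms from $K$. Its adjoint group is that of the definite unitary group in four variables for $K/\Q$.

The group $U'$ is the intersection with $G$ of a compact open subgroup $\widetilde U'$ which contains $\widehat\Z^\times$ and whose similitude factors are all the norms of units. At $2$ take the fixer of the chamber in $\widetilde G(\Z_2)$. At $q$ use the subgroup of the Borel subgroup of $\widetilde G(\F_q)$ generated by the scalars and the elements of order prime to $\ell$. Since $K$ has class number one, $\widetilde G(\A_{\mathrm f})=\widetilde G(\Q)G(\A_{\mathrm f})\widetilde U'$. So restriction identifies $\mA(U')$ with the forms on $\widetilde G$ of level $\widetilde U'$ and trivial central character.

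Let $\HH\subset\operatorname{End}_\Oo(\mathcal M)$ be generated by the $\langle\delta_q\rangle$ and the spherical Hecke algebras of $\widetilde G$ at all $p\nmid2\ell Q$. It is commutative and reduced, and it contains the $N_p$.

\begin{thm}\label{thm:gal}
To an eigenform $F$ of $\HH$ is attached a semisimple representation $r_F:G_K\to\GL_4(\ov\Q_\ell)$ with the following properties.
\begin{enumerate}
\item[(a)] It is unramified outside $2\ell Q$, and there it matches the base change of the Satake parameters of $F$. Its traces are the eigenvalues of elements of $\HH$ independent of $F$. It is crystalline at $\ell$.
\item[(b)] We have $r_F^c\cong r_F^\vee\otimes\mu$, where $c$ is complex conjugation. The character $\mu$, the determinant and the Hodge--Tate weights do not depend on $F$.
\item[(c)] We have $r_F=\bigoplus_ir_i\otimes(1\oplus\eps\oplus\dots\oplus\eps^{d_i-1})$. Each $r_i$ is pure and comes from a cuspidal representation of a general linear group over $K$. All the summands have the same mean weight.
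\item[(d)] If $r_F$ is irreducible, the pairing defined by \textup{(b)} is symmetric.
\end{enumerate}
\end{thm}

\begin{proof}
Pull $F$ back to the unitary similitude group. By \cite{Shin} it has a base change, compatible at infinity and at all unramified primes, which is an isobaric sum of conjugate self-dual discrete representations. Apply \cite[Theorem 2.1.1]{BLGGT} to algebraic twists of their cuspidal supports. Part (d) is the sign theorem of \cite{BC11}.
\end{proof}

Call a point $g$ \emph{ramified} if $\delta_q(g)\ne1$ for all $q\in Q$. For $Q=\emptyset$ this means every point. By Corollary \ref{cor:mult}(b), $F_g$ is then an eigenform of $\HH$.

\begin{lemma}\label{lem:lift}
For ramified $g$, the representation $r_{F_g}$ is a twist of $\rho_{g,K}\oplus\rho_{g,K}(1)$ by a crystalline character unramified outside $2\ell Q$.
\end{lemma}

\begin{proof}
By \eqref{eq:param}, at almost all split $p$ the Frobenius eigenvalues are proportional to $\alpha,\beta,p\alpha,p\beta$, where $\alpha,\beta$ are those of $\rho_g$. By Theorem \ref{thm:gal}(c), all $d_i$ equal $2$. So $r_{F_g}=r\oplus r(1)$ with $r$ pure, and $\ad^0r\cong\ad^0\rho_{g,K}$ by Chebotarev's theorem. Hence $r$ is a twist of $\rho_{g,K}$. The twisting character occurs in $r\otimes\rho_{g,K}^\vee$, so it has the stated properties.
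\end{proof}

\section{Congruence}\label{s:cong}

Put $Y=\prod_{q\in Q}(\delta_q-1)^2$. Our aim in this section is the following divisibility.

\begin{thm}\label{thm:div}
Let $Q$ be a Taylor--Wiles set, refined as in Proposition \ref{prop:prim}. If $Q\ne\emptyset$, assume \textup{(H2)}. Then $\mL_Q$ divides $YD_Q$ in $\T_Q$.
\end{thm}

With Proposition \ref{prop:value} and \eqref{eq:Df}, the case $Q=\emptyset$ gives our first main result.

\begin{thm}\label{thm:lower}
Let $4\mid k$, let $\ell>k$, and let $f\in S_{k-1}(4,\chi)$ be a newform with $\ov\rho_f|_{G_K}$ absolutely irreducible. Then
\[
\length_\Oo\Sel(f)\ge\ord_\lambda\Lint .
\]
\end{thm}

By faithful flatness we may enlarge $\Oo$ in the proof of Theorem \ref{thm:div}.

\subsection{Isolating the lifts}

Suppose $Q\ne\emptyset$. By (H2) and Carayol's lemma, a first-order deformation of $\ad^0\ov\rho$ with constant trace is trivial. Since $\mathfrak{so}_3$ is a direct summand of $\mathfrak{gl}_3$, it follows from (T3) that the traces of $\ad^0\rho_Q$ generate $\T_Q$. By \eqref{eq:eichler} there is a polynomial $d_q$ in the $N_p$ which acts on each $\mV_g\cap\mathcal M_\C$ by $\delta_q(g)^{-1}$. For any $Q$, put
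\[
y=\prod_{q\in Q}(\langle\delta_q\rangle-1)(\langle\delta_q\rangle-d_q)\in\HH .
\]
Then $\Theta y\sim Y\Theta$. By Corollary \ref{cor:mult}(b), $y$ maps every CAP form in $\mathcal M_\C$ into the span of the $F_g$ with $g$ ramified.

The map $\Theta y:\mathcal M\to YS_Q$ is surjective. Over $\C$ it kills every eigenspace of $\HH$ except the lines $\C F_g$, and it sends $\C F_g$ to the line of $g$. So $\HH$ acts $\T_Q$-linearly on the cyclic module $YS_Q$. This gives a homomorphism
\[
\pi:\HH\to\T_Q/\operatorname{Ann}(Y),
\]
whose value at a ramified point $g$ is the system of eigenvalues of $F_g$. The target is local, and it is non-zero by (T2). Let $\mathfrak M$ be the corresponding maximal ideal of $\HH$.

Fix a ramified point $g_0$. By Lemma \ref{lem:lift}, we may twist all the $r_F$ by one character so that
\begin{equation}\label{eq:rg}
r_{F_g}=\rho_{g,K}\oplus\rho_{g,K}(1)
\end{equation}
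for $g=g_0$. For any other ramified $g$, equation \eqref{eq:rg} holds up to a crystalline twist $\nu$. We have $\nu^4=1$ because the determinant is constant, and the reductions agree. So $\nu=1$ by Lemma \ref{lem:twist}. The same lemma, applied to $\mu\eps^{-w}$, shows that now $\mu=\eps^w$. Thus every eigenform $F$ belonging to $\mathfrak M$ has Hodge--Tate weights $0,1,w-1,w$, determinant $\eps^{2w}$, and semisimplified reduction $\ov\rho_K\oplus\ov\rho_K(1)$.

\begin{lemma}\label{lem:dich}
If $F$ belongs to $\mathfrak M$ and $r_F$ is reducible, then $F\in\mV_g$ for some point $g$ of $\T_Q$.
\end{lemma}

\begin{proof}
Let $r$ be the constituent of $r_F$ with reduction $\ov\rho_K$. By Fontaine--Laffaille theory its Hodge--Tate weights are $0$ and $w-1$ at both embeddings of $K$. So $\det r$ is $\eps^{w-1}$ times a character of finite order. As $\det r_F=\eps^{2w}$, the representation $r_F$ is not pure. It has no constituent of dimension one. By Theorem \ref{thm:gal}(c), we get $r_F=r\oplus r(1)$, with $r$ attached to a cuspidal representation of $\GL_2$ over $K$.

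Now $(\det r)^2=\eps^{2w-2}$, and reduction modulo $\lambda$ gives $\det r=\eps^{w-1}$. By Theorem \ref{thm:gal}(b), $r^c\cong r^\vee(w-1)\cong r$. By quadratic base change, $r$ is the restriction of the representation attached to a newform of weight $w$ unramified outside $2Q$. After a twist by $\chi$ if necessary, this representation lifts $\ov\rho$. By (T3), $r=\rho_{g,K}$ for a point $g$.

The base change to $K$ of the Satake parameters of $F$ on $G$ is given by $\bigwedge^2r_F$, twisted by a character independent of $F$. The case $F=F_{g_0}$ shows that this character is $\eps^{-w}$. So these parameters agree over $K$ with \eqref{eq:param}. Lemma \ref{lem:cap} and Corollary \ref{cor:mult}(a) give $F\in\mV_g$.
\end{proof}

Let $\fh$ be the quotient of $\HH_{\mathfrak M}$ that acts faithfully on the eigenforms with irreducible $r_F$. Let
\[
J=\{t\in\T_Q:\ Yt\in\mathcal E_Q\mL_Q\T_Q\}.
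\]

\begin{prop}\label{prop:cong}
The map $\pi$ induces a homomorphism $\fh\to\T_Q/J$.
\end{prop}

\begin{proof}
Let $t\in\HH_{\mathfrak M}$ vanish in $\fh$. By Lemma \ref{lem:dich}, $t\mathcal M$ consists of sums of CAP forms. So $yt\mathcal M$ lies in the span of the $F_g$. Since $j(\T_Q)$ is saturated, $yt\mathcal M\subset j(\T_Q)$. Apply $\Theta$. Proposition \ref{prop:prim} and Corollary \ref{cor:mult}(c) give $\pi(t)YS_Q\subset\mathcal E_Q\mL_QS_Q$.
\end{proof}

\subsection{Construction of Selmer classes}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Let $A$ be a non-zero quotient of $\T_Q/J$ of finite length. We shall show that the Fitting ideal of $X_Q'$ vanishes in $A$. By Lemma \ref{lem:D}(c) this gives $\mathcal E_QD_Q\in J$. Cancelling $\mathcal E_Q$ then proves the theorem.

By Proposition \ref{prop:cong}, $\fh\ne0$. The irreducible $r_F$ together form a representation $r:G_K\to\GL_4(\fh\otimes E)$ with traces in $\fh$. By Theorem \ref{thm:gal}(d), the anti-involution $\sigma\mapsto\eps^w(\sigma)c\sigma^{-1}c$ of $r(\fh[G_K])$ is adjunction for a symmetric pairing. It exchanges the two residual constituents, which are distinct. By \cite[Theorem 1.4.4 and Lemma 1.8.2]{BC09}, we can lift their idempotents so that the anti-involution exchanges the lifts. In suitable dual bases of their images, the Gram matrix is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
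\[
r=\begin{pmatrix}a&b\\b'&d\end{pmatrix},\qquad
r(\fh[G_K])=\begin{pmatrix}M_2(\fh)&M_2(B)\\M_2(B')&M_2(\fh)\end{pmatrix}.
\]
Here $B,B'\subset\fh\otimes E$ are finitely generated $\fh$-modules. Since each $r_F$ is irreducible, $B$ is faithful, and so its Fitting ideal is zero. The same is then true of the Fitting ideal of $N=B\otimes_\fh A$ over $A$. It suffices to construct a surjection $X_Q'\to N$.

By \eqref{eq:rg}, the trace of $r$ becomes that of $\rho_Q\oplus\rho_Q(1)$ in $A$. By \cite[Proposition 1.5.1]{BC09}, $BB'$ vanishes in $A$, and after a change of the two bases over $A$ we have $a=\rho_Q$ and $d=\rho_Q(1)$. Then $\kappa=bd^{-1}$ is a cocycle of $G_K$ with values in $\ad\rho_Q(-1)\otimes N$, unramified outside $2\ell Q$. The extension it defines is $(B^2\oplus\fh^2)\otimes_\fh A$, and $B^2\oplus\fh^2$ is a crystalline lattice with weights in $[0,w]$. By Lemma \ref{lem:FL}, $\kappa$ satisfies the condition $H^1_{\mathrm f}$ above $\ell$.

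Next we descend $\kappa$ to $\Q$. The Gram matrix has become $\left(\begin{smallmatrix}0&\Omega\\\Omega^t&0\end{smallmatrix}\right)$, where
\[
\rho_Q(\sigma)^t\,\Omega\,\rho_Q(c\sigma c)=\eps^{w-1}(\sigma)\Omega .
\]
Put $C=\rho_Q(c)$ and $\Omega_0=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. By Schur's lemma, $\Omega$ is a unit multiple of $\Omega_0C$. This matrix is symmetric, since $\tr C=0$. The lower right block of the invariance of the pairing now reads $\kappa(\sigma)^t\Omega+\Omega\kappa(c\sigma c)=0$. Therefore
\[
(c\cdot\kappa)(\sigma)=-C\kappa(c\sigma c)C=\Omega_0^{-1}\kappa(\sigma)^t\Omega_0=\tr\kappa(\sigma)-\kappa(\sigma).
\]
So $c$ acts by $-1$ on the trace-zero part of $\kappa$ and by $+1$ on its scalar part. Hence $\kappa$ descends to a class in $H^1(\Q,(W_Q\oplus\T_Q(-1))\otimes N)$. This class lies in the Selmer group of Lemma \ref{lem:D}(c), and so defines a map $X_Q'\to N$.

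Suppose this map is not surjective. Then $\kappa$ becomes a coboundary in some quotient $N\to\F$. There we have $b=aZ-Zd$ for a matrix $Z$. This identity is linear, so it holds on all of $\fh[G_K]$. At the first idempotent it gives $Z=0$. So $b=0$ in the quotient, although the entries of $b$ generate $B$. This is a contradiction.
\end{proof}

\section{Deformation rings and the exact formula}\label{s:patch}

In this last section we assume (H2) and prove the second main result.

\begin{thm}\label{thm:main}
Let $4\mid k$, let $\ell>k$, and let $f\in S_{k-1}(4,\chi)$ be a newform with $\ad^0\ov\rho_f|_{G_K}$ absolutely irreducible. Then $\mL_\emptyset$ generates the Fitting ideal of $X_\emptyset$ over $\T_\emptyset$. In particular $\Sel(f)$ is finite, and
\[
\length_\Oo\Sel(f)=\ord_\lambda\Lint .
\]
\end{thm}

If $\Sel_\emptyset(\F)=0$, then $D_\emptyset$ is a unit, and so is $\mL_\emptyset$ by Theorem \ref{thm:div}. We therefore suppose $\Sel_\emptyset(\F)\ne0$. The proof rests on the following lemma.

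\begin{lemma}\label{lem:alg}
Let $R$ be a power series ring over $\Oo$, with maximal ideal $\fm$, whose variables include $Y_1,Z_1,\dots,Y_s,Z_s$, where $s\ge1$. Put $\fp_i=(Y_i,Z_i)$. Let $\mL$ divide $D$ in $R$, and suppose that for every $i$
\[
D\in\fp_i^2,\qquad D\notin(Y_i)+\fm^{2s+1},\qquad\mL\in(Y_i,Z_i^2).
\]
Then $\mL\sim D$.
\end{lemma}

\begin{proof}
Write $D=\mL U$. Suppose $U\in\fp_i$. Then $Z_i^3$ divides $D$ modulo $Y_i$. Every monomial of $D$ has degree at least two in each of the other pairs of variables, so $D\in(Y_i)+\fm^{2s+1}$. This is excluded. Hence $U\notin\fp_i$, and $\mL\in\fp_i^2$ because this ideal is primary. As this holds for all $i$, we get $\mL\in\fm^{2s}$. Since $D\notin\fm^{2s+1}$, the element $U$ is a unit.
\end{proof}

\subsection{Auxiliary primes}

Fix $N\ge2$. Call a prime $q\equiv1\pmod{\ell^N}$ \emph{special} if it is inert in $K$ and $\tr\ov\rho(\Frob_q)=0$. Such a prime is a Taylor--Wiles prime with $\gamma_q\equiv1$. Frobenius has eigenvalues $1,1,-1$ on $\ov W$. If $\ov W_q$ denotes its fixed plane, then $H^1(\Q_q,\ov W)=\Hom(G_{\Q_q},\ov W_q)$. A \emph{slope} $y_q\in\F$ defines a two-dimensional local condition
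\begin{equation}\label{eq:slope}
x(\sigma_q)=y_q\,x(\Frob_q).
\end{equation}
Slope zero is the unramified condition. For slopes $y$ at finitely many special primes, let $\Sel(y)$ be $\Sel_\emptyset(\F)$ with these conditions in place of the unramified ones.

\begin{lemma}\label{lem:primes}
There is a Taylor--Wiles set $Q=Q_1\sqcup Q_2$ of primes $\equiv1\pmod{\ell^N}$, of size bounded independently of $N$, with the following properties.
\begin{enumerate}
\item[(a)] $Q_1$ is the disjoint union of two sets of special primes, each of which carries slopes $y$ with $\Sel(y)=0$.
\item[(b)] Each $q\in Q_2$ splits in $K$, and $T_q$ is non-zero at every point of $\T_\emptyset$.
\item[(c)] $Q_2$ is the disjoint union of two sets, and localization at either of them is injective on $H^1(\Z[1/2\ell Q_1],\ad^0\ov\rho(1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_N$ be the field cut out by $\ad^0\ov\rho$ and $\mu_{4\ell^N}$. By (H2) and Dickson's classification, the projective image of $\ov\rho$ is $A_4$, $S_4$, $A_5$, or a group $\mathrm{PSL}_2$ or $\mathrm{PGL}_2$ over a finite field. Its abelianization has order at most $3$. So the kernel of $\ad^0\ov\rho$ in $\Gal(F_N/\Q)$ is a central subgroup, which has index at most $3$ in $\Gal(\Q(\mu_{4\ell^N})/\Q)$. It acts on $\ov W$, $\ov W^*$ and $\ad^0\ov\rho(1)$ by $\chi\ov\eps^{-1}$, $\chi\ov\eps^2$ and $\ov\eps$. These characters and $\ov\eps^3$ have order greater than $3$, as $\ell\ge11$.

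Two things follow. Restriction to $F_N$ is injective on $H^1$ of each of the three modules. Also, $\ov W$ and $\ov W^*$ have no common subquotient over $\F_\ell$. By irreducibility, the values on $G_{F_N}$ of a non-zero class span the module over $\F$. For a class of $\ov W$ and a class of $\ov W^*$, these values can be prescribed independently.

For (a), suppose that slopes $y$ have been chosen and $\Sel(y)\ne0$. The dual Selmer group has the same dimension, by the Greenberg--Wiles formula. Choose non-zero classes $x$ and $x^*$ in the two groups. Let $\tau$ be an inertia element at $2$ with $\chi(\tau)=-1$. It acts trivially on $\mu_{\ell^N}$, and $\tr\ov\rho(\tau)=0$. Let $\mathrm{pr}$ be the projection of $\ov W$ onto the fixed plane of $\tau$. By the previous paragraph, $\langle\mathrm{pr}\,x(\tau h),x^*(\tau h)\rangle\ne0$ for some $h\in G_{F_N}$. Chebotarev's theorem gives a new special prime $q$ such that, for the local classes,
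\[
\langle x(\Frob_q),x^*(\Frob_q)\rangle\ne0 .
\]
On the Selmer group relaxed at $q$, consider the maps $u(z)=z(\sigma_q)$ and $v(z)=z(\Frob_q)$ to $\ov W_q$. The kernel of $u$ is $\Sel(y)$. By global duality, the image of $u$ is orthogonal to $x^*(\Frob_q)$. So $v(\ker u)\not\subset\operatorname{im}u$. Hence some minor of $u-tv$, of size greater than the rank of $u$, is a non-zero polynomial in $t$. Its degree is at most two, so it is non-zero at some $t=y_q\in\F$. Adding $q$ with this slope lowers the dimension of the Selmer group. After at most $\dim\Sel_\emptyset(\F)$ steps it vanishes. We carry out this construction twice, with disjoint sets of primes.

For (b) and (c), the commutator subgroup of the projective image has an element of order two. So some $\tau'\in G_{\Q(\mu_{4\ell^N})}$ has distinct eigenvalues in $\ov\rho$. Given a non-zero class $x$ of $\ad^0\ov\rho(1)$, choose $h\in G_{F_N}$ such that $x(\tau'h)$ has non-zero image in the $\tau'$-coinvariants. The primes with Frobenius $\tau'h$ have positive density, and $x$ is locally non-trivial at them. No point of $\T_\emptyset$ has complex multiplication, by Lemma \ref{lem:twist}. So the condition on $T_q$ excludes a set of density zero \cite{Ser}. The group in (c) has bounded dimension, so boundedly many primes suffice.
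\end{proof}

\subsection{Patching}

Let $Q$ be as in Lemma \ref{lem:primes}, refined as in Proposition \ref{prop:prim}, and write $Q_1=\{q_1,\dots,q_s\}$. Let $R_Q$ be the universal ring for deformations of $\ov\rho$ of determinant $\chi\eps^{w-1}$ that are unramified outside $2\ell Q$ and Fontaine--Laffaille at $\ell$. It surjects onto $\T_Q$. The elements $\delta_q$ and $\gamma_q$ are defined in $R_Q$ as in (T4).

By Lemma \ref{lem:primes}(c), the dual Selmer group of this deformation problem vanishes. We also have $H^2(\Q_2,\ad^0\ov\rho)=0$. So the cotangent space of $R_Q/\lambda$ has dimension $\#Q$. Moreover, for any one $q\in Q_2$, the $2s+1$ elements
\begin{equation}\label{eq:indep}
\delta_{q_i}-1,\quad\gamma_{q_i}-1\quad(1\le i\le s),\qquad\delta_q-1
\end{equation}
are linearly independent in this space. Indeed, by Poitou--Tate duality the obstruction consists of classes of $\ad^0\ov\rho(1)$ that are unrestricted at $Q_1$, unramified at $q$ and trivial at $Q_2\setminus q$. Such classes vanish by (c). If $Q_2$ is empty, the same argument applies to the first $2s$ elements.

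Let $N$ tend to infinity along a sequence on which $s$, $\#Q$ and the slopes are constant. Let $R$ be a power series ring over $\Oo$ in $\#Q$ variables. For each $N$ choose a surjection $R\to R_Q\to\T_Q$ with
\[
Y_i\mapsto\delta_{q_i}-1,\qquad Z_i\mapsto\gamma_{q_i}-1 .
\]
Since $R$ is compact, after passing to a subsequence any chosen lifts to $R$ of elements of the rings $\T_Q$ converge. In the same way the kernels converge, modulo each power of $\fm$, to an ideal $\mathfrak a$. By (T2), $R/\mathfrak a$ is finite free over a power series ring in $\#Q$ variables, acting through the limits of the $\delta_q-1$. Comparing dimensions gives $\mathfrak a=0$, as in \cite{TW,Di}. So the kernels tend to zero, and identities, divisibilities and ideal memberships in the rings $\T_Q$ pass to the limit in $R$. The same holds for the rings obtained by removing some $q_i$, with $R$ replaced by its quotient by the corresponding $Y_i$.

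\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mL,D\in R$ be limits of $\mL_Q,D_Q$. Let $\mL',D'\in R'=R/(Y_1,\dots,Y_s)$ be limits of $\mL_{Q_2},D_{Q_2}$. The maps $R'\to\T_{Q_2}\to\T_\emptyset$ may be assumed to converge to a homomorphism $\xi$.

For $q\in Q_2$ we have $\gamma_q\not\equiv1$. Also $1+\gamma_q\sim T_q$ is not a zero divisor in $\T_\emptyset$, by Lemma \ref{lem:primes}(b). So Proposition \ref{prop:norm} and Lemma \ref{lem:D}(a) give
\begin{equation}\label{eq:xi}
\xi(\mL')\sim\mL_\emptyset,\qquad\xi(D')\sim D_\emptyset .
\end{equation}
The Euler product for $L(\Sym^2f,k)$ converges absolutely. Hence $\mL'\ne0$, by Proposition \ref{prop:value}.

The primes $q_i$ tend to $1$ in $\Oo$, and $1+\chi(q_i)\gamma_{q_i}$ is the image of $-Z_i$. In the limit of Proposition \ref{prop:norm} we may cancel this factor. With Lemma \ref{lem:D}(a) and (b), we obtain
\begin{equation}\label{eq:limit}
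\mL\in(Y_i,Z_i^2),\qquad D\in\fp_i^2,
\end{equation}
and, in $R'$,
\begin{equation}\label{eq:Rprime}
\mL\sim(Z_1\cdots Z_s)^2\mL',\qquad D\sim(Z_1\cdots Z_s)^2D'.
\end{equation}

We claim that $\mL$ divides $D$. By Theorem \ref{thm:div}, it divides $D$ times a product of limits of the elements $\delta_q-1$. For $q\in Q_1$ these limits are the $Y_i$, which do not divide $\mL$ by \eqref{eq:Rprime}. For $q\in Q_2$, the limit forms part of a system of variables together with all the $Y_i$ and $Z_i$, by \eqref{eq:indep}. So it is prime in $R$ and in $R'$, and it divides no $Z_i$. It is killed by $\xi$, so it does not divide $\mL'$. By \eqref{eq:Rprime} it does not divide $\mL$. The claim follows, since $R$ is factorial.

Next we show that $D\notin(Y_i)+\fm^{2s+1}$. One of the two sets in Lemma \ref{lem:primes}(a) omits $q_i$. Extend its slopes by zero to get $y_1,\dots,y_s$ with $y_i=0$ and $\Sel(y)=0$. Define
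\[
\psi:R\to\F[t]/(t^{2s+1}),\qquad Y_m\mapsto y_mt,\quad Z_m\mapsto t\quad(1\le m\le s),
\]
sending the other variables to zero. For large $N$ it factors through $\T_Q$, and $\psi(D)=\psi(D_Q)$.

Let $x$ be a cocycle representing a class in $\Sel_Q(\F[t]/(t^2))$. On the summands $\varphi_{q_m}^{\pm1}(-1)$, the elements $\Frob_{q_m}$ and $\sigma_{q_m}$ act by $1\pm t$ and $1\pm y_mt$. As $q_m\equiv1\pmod{\ell^2}$, they commute in the extension defined by this component of $x$. Therefore
\[
t\,x(\sigma_{q_m})=y_mt\,x(\Frob_{q_m})
\]
on these summands. So the reduction of $x$ modulo $t$ satisfies \eqref{eq:slope} at every $q_m$. It is unramified at $Q_2$, where the summands $\varphi_q^{\pm1}(-1)$ have no cohomology. It thus lies in $\Sel(y)=0$.

This means that every homomorphism $X_Q\to\F[t]/(t^2)$ has image in $(t)$. So $X_Q\otimes\F[t]/(t^2)$ has no free summand. The matrix presenting $X_Q$ therefore has, over $\F[t]/(t^{2s+1})$, only the elementary divisors $1$ and $t$. The number of those equal to $t$ is $\dim\Sel_Q(\F)$. This is at most $2s$, because $\Sel(y)=0$ is cut out of $\Sel_Q(\F)$ by $2s$ linear conditions. Hence $\psi(D)\ne0$. Since $\psi$ kills $(Y_i)+\fm^{2s+1}$, our assertion follows.

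With \eqref{eq:limit}, all the hypotheses of Lemma \ref{lem:alg} hold, and $\mL\sim D$. Then $\mL'\sim D'$ by \eqref{eq:Rprime}, and $\mL_\emptyset\sim D_\emptyset$ by \eqref{eq:xi}. This is the assertion about the Fitting ideal. Evaluating at $f$, and using Proposition \ref{prop:value} and \eqref{eq:Df}, gives the formula for the length.
\end{proof}

\end{document}
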